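# Identifying Aspects in Tversky's Model of Choice by Elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when choice probabilities identify the weights of the elimination by aspects model. Suppose that every alternative has an aspect of its own. With four or more alternatives, generic weights on a given aspect structure are identified up to scale, against all competing structures, if and only if some aspect is shared. With three alternatives the weights are never identified, although parameters and free probabilities are equal in number. The remaining case, the Luce model, is also never identified: every Luce rule has representations in which each pair of alternatives shares an aspect. We then compute the generic identified set on every collection of menus closed under taking subsets. Pairs and triples, however many are observed, leave the utility scale undetermined, while menus of size four determine it.

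## 1 Introduction

Elimination by aspects (EBA), due to Tversky (1972a,b), is one of the basic models of how similarity affects choice. An agent draws an aspect with probability proportional to its weight, discards the alternatives that lack it, and repeats until one alternative is left. The weights are the objects of interest. The total weight of an alternative's aspects is read as its utility, and the weight that two alternatives share is read as their similarity.

These readings presume that the weights can be recovered from behavior. With $n$ alternatives the model has $2^n-3$ free parameters and the data consist of $(n-2)2^{n-1}+1$ free probabilities, so there are always at least as many equations as unknowns. As far as we are aware, it has remained open whether the equations determine the unknowns. The count turns out to be misleading.

**Example 1.** Let there be three alternatives $a,b,c$. Describe an aspect by the set of alternatives that possess it, and consider two agents with the following weights.

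| | $a$ | $b$ | $c$ | $ab$ | $ac$ | $bc$ |
|---|---|---|---|---|---|---|
| Agent 1 | 1 | 2 | 3 | 0 | 0 | 0 |
| Agent 2 | 5 | 4 | 3 | 6 | 12 | 30 |

The first agent sees no similarities, and follows the Luce rule with values $1,2,3$. The second puts four fifths of her weight on shared aspects. She chooses $a$ over $b$ with probability $17/51=1/3$, chooses $a$ over $c$ with probability $11/44=1/4$, and chooses $b$ over $c$ with probability $10/25=2/5$. From the full menu she chooses $a$ and $b$ with probabilities
$$
\frac{5+6\cdot\frac13+12\cdot\frac14}{60}=\frac16
\qquad\text{and}\qquad
\frac{4+6\cdot\frac23+30\cdot\frac25}{60}=\frac13 .
$$
The two agents therefore behave identically. ∎

This example has two independent explanations. First, with three alternatives *every* EBA rule admits a transfer of weight from unique to shared aspects that leaves behavior unchanged. Second, with any number of alternatives every *Luce* rule admits such a transfer.

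Our main result says that, generically, these are the only obstructions. Fix a family of aspects that includes a unique aspect for each alternative. If there are at least four alternatives and the family includes even one shared aspect, then almost all weights on that family are determined up to scale by their choice probabilities. The analyst does not need to know the family, since it is recovered along with the weights.

The argument compares the probability that an alternative is best in a menu with the probability that it is worst. Whenever these two distributions differ, the menu reveals the weight common to all its members, given the corresponding weights for its submenus. The whole representation is then determined by the $n$ utilities. We show that pairs and triples impose no equations on the utilities, while a menu of size four generically fixes those of its members up to an affine transformation.

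Section 2 discusses earlier work and Section 3 defines the model. Section 4 describes the space of observationally equivalent weights. Section 5 contains the main theorem, and Section 6 treats incomplete collections of menus. Proofs are in the appendices.

## 2 Related Literature

EBA extends the models of Luce (1959) and Restle (1961). Tversky (1972a,b) introduced it, showed that it is a random utility model, and gave the parameter count above. Tversky and Sattath (1979) study preference trees, in which the aspects form a hierarchy.

The closest earlier work that we know is Batsell, Polking, Cramer and Miller (2003), who derive linear relations between the weights and the choice probabilities and use them for estimation. We also start from linearity in the weights, and do not claim that observation as new. Our contribution is to determine the solution space. Wickelmaier and Schmid (2004) and Görür, Jäkel and Rasmussen (2006) estimate the model from paired comparisons. Kohli and Jedidi (2015) give an error theory for it, and Gul, Natenzon and Pesendorfer (2014) axiomatize the related attribute rule.

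The alternating sums that recover worst choices from best choices are polynomials of the kind introduced by Block and Marschak (1960) and used by Falmagne (1978). We describe observational equivalence through a linear space of signed mass transfers, a technique that Caradonna and Turansick (2024) use for the general random utility model. There the transfers act on distributions over preferences and do not depend on the data. Here they act on aspect weights, and the space they span changes with the choice rule.

## 3 Model and Primitives

Let $X$ be a set of $n\ge3$ alternatives. A **menu** is a nonempty subset of $X$. An **aspect** is a nonempty proper subset of $X$, interpreted as the set of alternatives that possess it. We write $xy$ for $\{x,y\}$, and so on.

A vector $u$ of nonnegative weights on aspects is **admissible** if, for each pair of alternatives, some aspect of positive weight contains exactly one of them. Its **EBA rule** is defined by $\rho_u(x,\{x\})=1$ and, for $|A|\ge2$, by
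$$
\rho_u(x,A)=\frac{\sum_{S:\,\varnothing\ne S\cap A\ne A}u(S)\,\rho_u(x,S\cap A)}{\sum_{S:\,\varnothing\ne S\cap A\ne A}u(S)}. \tag{1}
$$
Throughout, $\rho(x,B)=0$ if $x\notin B$, and $\rho_A$ is the vector $(\rho(x,A))_{x\in A}$.

We call $u$ **identified** if every admissible $u'$ with $\rho_{u'}=\rho_u$ is a positive multiple of $u$. No restriction is placed on the support of $u'$.

An **aspect structure** is a family $\mathcal S$ of aspects that contains all singletons. We say that $u$ has structure $\mathcal S$ if its support is $\mathcal S$. A property holds for **generic** weights with structure $\mathcal S$ if it holds outside the zero set of a nonzero polynomial on $\mathbb R^{\mathcal S}$. It then holds on an open dense set of full measure. If $\mathcal S$ consists of the singletons alone, $\rho_u$ is the **Luce rule** with values $v_x=u(\{x\})$.

A **domain** is a collection $\mathcal D$ of menus that contains all singletons and is closed under taking nonempty subsets. We write $\mathcal D_A$ for the collection of nonempty subsets of $A$.

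## 4 The Geometry of Identification

### 4.1 Best and Worst Choices

A **signed weight** is a real function $w$ on the nonempty subsets of $X$, including $X$ itself. We regard $u$ as a signed weight with $u(X)=0$, and write $e$ for the unit mass on $X$. The **coverage** and **overlap** of a menu are
$$
\bar w(A)=\sum_{S\cap A\neq\varnothing}w(S),\qquad \hat w(A)=\sum_{S\supseteq A}w(S).
$$
Each of these functions determines $w$. By inclusion and exclusion,
$$
\hat w(A)=\sum_{\varnothing\ne B\subseteq A}(-1)^{|B|-1}\,\bar w(B), \tag{2}
$$
and the same formula holds with $\hat w$ and $\bar w$ interchanged. On singletons both equal the **utility** $t_w(x)=\sum_{S\ni x}w(S)$.

Fix a choice rule $\rho$. For a function $F$ on menus, define $L_AF\in\mathbb R^A$ by
$$
L_AF(x)=\sum_{x\in B\subseteq A}(-1)^{|B|-1}F(B)\,\rho(x,B).
$$
Let $\omega_A=L_A\mathbf 1$, where $\mathbf 1$ is the constant function. The coordinates of $\omega_A$ sum to one. If $\rho$ records the best element under a random ranking, then $\omega_A$ is the distribution of the worst element of $A$. We call $\rho$ **nondegenerate** if $\rho_A\ne\omega_A$ for every menu with $|A|\ge2$. Generic weights on every aspect structure give nondegenerate rules (Lemma 3).

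The **solution space** of $\rho$ on a domain $\mathcal D$ is
$$
\mathcal K(\mathcal D)=\{F\in\mathbb R^{\mathcal D}: L_AF\text{ is a multiple of }\omega_A\text{ for every }A\in\mathcal D\}.
$$
A signed weight is a **solution on $\mathcal D$** if its coverage, restricted to $\mathcal D$, belongs to $\mathcal K(\mathcal D)$. When $\rho=\rho_u$, there are two obvious solutions. One is $u$, which corresponds to rescaling. The other is $e$, which corresponds to an aspect that every alternative has. The question is whether there are more.

### 4.2 Parity Swaps and Triangle Swaps

The **parity swap** on a menu $A$ is the signed weight
$$
\pi_A(S)=(-1)^{|A\setminus S|}\qquad(\varnothing\neq S\subseteq A),
$$
equal to zero elsewhere. It moves weight between the even and odd subsets of $A$. Its overlap is one at $A$ and zero at every other menu.

Next let $A=\{x,y,z\}$, and write $p_{xy}=\rho(x,xy)$. The **triangle swap** on $A$ is given by
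$$
\kappa_A(\{x\})=-p_{xy}\,p_{xz},\qquad \kappa_A(\{y,z\})=p_{yx}\,p_{zx},
$$
for each labeling of $A$, and is zero elsewhere. It moves weight from unique aspects to shared ones. It is always a solution on $\mathcal D_A$ (Lemma 2).

**Theorem 1.** *Let $u$ give positive weight to every singleton, let $\rho=\rho_u$, and let $\mathcal D$ be a domain.*

1. *An admissible $u'$ satisfies $\rho_{u'}=\rho$ on $\mathcal D$ if and only if it is a solution on $\mathcal D$.*
2. *If $\rho$ is nondegenerate, then every $F\in\mathcal K(\mathcal D)$ is determined by its values on singletons. The solutions with zero utilities are exactly the linear combinations of the parity swaps $\pi_A$ with $A\notin\mathcal D$.*
3. *If $\rho$ is nondegenerate and every menu in $\mathcal D$ has at most three elements, then every vector in $\mathbb R^X$ is the utility vector of a solution on $\mathcal D$.*

Part 2 reduces a problem with exponentially many unknowns to a problem about $n$ utilities. Part 3 says that triples are of no help with that problem. A triple supplies two equations and one new unknown, but one of its equations is always redundant.

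## 5 Support Restrictions

We can now state the main result.

**Theorem 2.** *Let $\mathcal S$ be an aspect structure.*

1. *If $n\ge4$ and $\mathcal S$ contains an aspect that is not a singleton, then generic weights with structure $\mathcal S$ are identified.*
2. *Otherwise, no weights with structure $\mathcal S$ are identified.*

Taking $\mathcal S$ to be all aspects, the unrestricted model is generically identified exactly when $n\ge4$. The theorem also covers every preference tree with at least four leaves and at least one proper nest. For generic branch lengths, no other tree, and no other system of aspects, generates the same data. The proof shows that the weights are the unique solution, up to scale, of a linear system whose coefficients are computed from the data.

### 5.1 Proof Sketch

On four alternatives, Theorem 1 supplies one solution on the proper submenus for each vector of utilities. The full menu then adds two equations in the utilities. We show by exact computation that these equations are independent for two particular rules, one with an aspect shared by two alternatives and one with an aspect shared by three.

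In general, fix one shared aspect $S\in\mathcal S$ and give the other shared aspects zero weight. The alternatives can be covered by a connected family of four-element menus, on each of which $S$ looks like one of these two cases. On each such menu, the utilities of any solution are an affine function of the true utilities. The affine functions agree on overlaps, so there is only one of them. Theorem 1 then shows that $u$ and $e$ span the solutions. This is a rank condition, so it persists for generic weights on all of $\mathcal S$.

### 5.2 The Luce Model

Given values $v_x>0$ with sum $V$, define the **Luce swap**
$$
\lambda_v(\{x\})=-v_x^2\,(V-v_x),\qquad \lambda_v(\{x,y\})=v_xv_y\,(v_x+v_y),
$$
with weight zero on larger sets. We identify $v$ with the corresponding weights on singletons.

**Theorem 3.** *For every $n\geq3$ and every positive $v$, the weights*
$$
v+\theta\lambda_v,\qquad 0\le\theta\le\frac1{\max_x v_x(V-v_x)},
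$$
*are admissible and generate the Luce rule with values $v$. For generic $v$, these are the only EBA representations of that rule, up to scale.*

The second agent of Example 1 has weights $10v+\lambda_v$. In general, the absence of shared aspects implies independence of irrelevant alternatives, but the converse fails for every Luce rule.

The word "generic" in Theorem 2 cannot be dropped, even when all aspects have positive weight.

**Example 2.** Suppose that $u$ has full support and $u(S)=u(X\setminus S)$ for all $S$. Draw aspects independently with probabilities proportional to $u$, and rank the alternatives lexicographically by which of these aspects they have. Conditioning on the first aspect that splits a menu shows that the best element follows (1). Complementing every aspect reverses the ranking and preserves its law, so $\rho_X=\omega_X$.

The coverage of $\pi_X$ vanishes on proper menus, and $L_X\bar\pi_X$ is a multiple of $\rho_X=\omega_X$. Hence $\pi_X$ is a solution on $\mathcal D_X$. For small $\varepsilon$, the weights $u+\varepsilon(\pi_X-e)$ generate the same rule as $u$ and are not proportional to it. ∎

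## 6 Menu Restrictions

Experiments seldom present every menu. For a domain $\mathcal D$, let $T(\mathcal D)$ be the space of vectors $\tau\in\mathbb R^X$ whose restriction to each four-element menu in $\mathcal D$ is an affine function of $t_u$. The affine function may vary from menu to menu.

**Theorem 4.** *For generic $u$ with full support, the following hold on every domain $\mathcal D$.*

1. *Restriction to singletons is an isomorphism from $\mathcal K(\mathcal D)$ onto $T(\mathcal D)$.*
2. *The set of admissible weights whose rules agree with $\rho_u$ on $\mathcal D$, taken up to scale, has dimension*
$$
\dim T(\mathcal D)-2+\#\{\text{menus not in }\mathcal D\}.
$$
3. *The data on $\mathcal D$ determine the utilities up to a positive affine transformation if and only if $\dim T(\mathcal D)=2$.*

**Corollary 1.** *Let $n\ge4$, and let $u$ be generic with full support.*

1. *If only pairs and triples are observed, every vector sufficiently close to $t_u$ is the utility vector of admissible weights that generate the same data.*
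2. *If all menus of size at most $m\ge4$ are observed, then the overlaps $\hat u(C)$ with $|C|\le m$ are determined up to a common positive affine transformation.*
3. *A domain that determines the utilities up to a positive affine transformation contains at least $\lceil (n-2)/2\rceil$ menus of size four. This bound is attained.*

Thus a cardinal utility scale estimated from pairs and triples depends on the aspect structure that the analyst has assumed. Observing menus of size four removes this dependence.

## 7 Conclusion

Among aspect structures in which each alternative has an aspect of its own, generic identification of EBA fails in exactly two cases: three alternatives, and the Luce model. In both cases the failure occurs at every parameter value and comes from an explicit transfer of weight. In all other cases the data generically reveal both the aspects and their weights.

Three questions are left open. We have not given a closed-form description of the exceptional weights, although Theorem 1 decides any particular case by linear programming. We have not treated generic identification for structures that omit some singletons. Finally, Theorem 4 requires the observed menus to be closed under subsets, since otherwise the equations are no longer linear in the unknowns.

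## Appendix A: Preliminary Results

We will use the following consequence of (1). For $Q\subseteq X$, the restriction of $\rho_u$ to $\mathcal D_Q$ is the EBA rule on $Q$ with weights
$$
u_Q(B)=\sum_{S\cap Q=B}u(S),\qquad\varnothing\ne B\subsetneq Q .
$$
Lemma 1 and the definition of $\mathcal K$ apply equally to $\mathcal D_Q$, with $Q$ as the set of alternatives.

**Lemma 1.** *A signed weight $w$ is a solution on $\mathcal D$ if and only if*
$$
\sum_S w(S)\,\rho(x,S\cap A)=\bar w(A)\,\rho(x,A)\qquad\text{for all }x\in A\in\mathcal D. \tag{3}
$$
*An admissible $u'$ satisfies (3) if and only if $\rho_{u'}=\rho$ on $\mathcal D$.*

*Proof.* Fix $x$. On functions of the menus in $\mathcal D$ that contain $x$, the transform
$$
f\mapsto\Big(A\mapsto\sum_{x\in B\subseteq A}(-1)^{|B|-1}f(B)\Big)
$$
is an involution. Hence $\rho(x,B)=\sum_{x\in C\subseteq B}(-1)^{|C|-1}\omega_C(x)$. Substituting, the left side of (3) equals
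$$
\sum_{x\in C\subseteq A}(-1)^{|C|-1}\,\hat w(C)\,\omega_C(x).
$$
Applying the involution to both sides shows that (3) is equivalent to $L_A\bar w=\hat w(A)\,\omega_A$ for all $A\in\mathcal D$. By (2), the coordinates of $L_A\bar w$ sum to $\hat w(A)$, and those of $\omega_A$ sum to one. So this equality holds exactly when $L_A\bar w$ is a multiple of $\omega_A$.

For the second claim, the terms with $S\supseteq A$ cancel from the two sides of (3). What remains is recursion (1) for $u'$, with $\rho$ in place of $\rho_{u'}$. Admissibility makes the denominators positive, and the claim follows by induction on $|A|$. ∎

Summing the left side of (3) over $x\in A$ always gives $\bar w(A)$. To verify (3) at a menu $A$, it therefore suffices to show that the left side, as a vector indexed by $A$, is a multiple of $\rho_A$.

**Lemma 2.** *For every choice rule and every triple $A$, the triangle swap $\kappa_A$ is a solution on $\mathcal D_A$. For the Luce rule with values $v$, the Luce swap $\lambda_v$ is a solution on $\mathcal D_X$, and its utilities are $v_x\sum_yv_y^2-v_x^3$.*

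*Proof.* Let $A=\{x,y,z\}$. At the menu $xy$, the aspect $xy$ contributes a multiple of $\rho_{xy}$ to the left side of (3). The other aspects contribute
$$
\kappa_A(x)+\kappa_A(xz)=p_{xy}(p_{zy}-p_{xz})\ \text{ at }x,\qquad
\kappa_A(y)+\kappa_A(yz)=p_{yx}(p_{zx}-p_{yz})\ \text{ at }y.
$$
The two factors in parentheses are equal, so this is also a multiple of $\rho_{xy}$. At the menu $A$, the left side of (3) at $x$ is
$$
-p_{xy}p_{xz}+p_{xz}p_{yz}\,p_{xy}+p_{xy}p_{zy}\,p_{xz}=0 .
$$

For the Luce swap, the left side of (3) at $x\in A$ is
$$
-v_x^2\sum_{y\ne x}v_y+\sum_{y\in A\setminus\{x\}}v_x^2v_y+\sum_{y\notin A}v_xv_y(v_x+v_y)=v_x\sum_{y\notin A}v_y^2 .
$$
This is proportional to $v_x$, as required. Taking $A=\{x\}$ gives the utilities. ∎

**Lemma 3.** *Let $\mathcal S$ be an aspect structure.*

1. *Generic weights with structure $\mathcal S$ give a nondegenerate rule.*
2. *Suppose that $\dim\mathcal K(\mathcal D)\le d$ for one $u\ge0$ that vanishes outside $\mathcal S$ and is positive on singletons. Then the same bound holds for generic weights with structure $\mathcal S$.*
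3. *For admissible $u$, we have $\rho_{xy}\neq\omega_{xy}$ if and only if $t_u(x)\ne t_u(y)$. If the utilities are distinct, then $\rho_A\ne\omega_A$ for every pair and every triple.*

*Proof.* By (1), each probability is a rational function of $u$ whose denominator is positive whenever $u\geq 0$ and the singleton weights are positive.

For part 1, fix $x\in A$ with $|A|\ge2$, and let $u(\{x\})\to\infty$. Then $\rho(x,B)\to1$ for every $B\ni x$, and hence $\omega_A(x)\to0$. So $\rho(x,A)-\omega_A(x)$ is a nonzero rational function.

For part 2, the space $\mathcal K(\mathcal D)$ is the kernel of the linear map
$$
F\mapsto\Big(L_AF-\big(\textstyle\sum_{x\in A}L_AF(x)\big)\,\omega_A\Big)_{A\in\mathcal D}.
$$
The entries of this map are rational in $u$. A minor of order $|\mathcal D|-d$ that is nonzero at one point is nonzero generically.

For part 3, we have $\omega_{xy}(x)=p_{yx}$, and $p_{xy}-p_{yx}$ has the sign of $t_u(x)-t_u(y)$. If $x$ has the largest utility in $A=\{x,y,z\}$, then $\rho(x,A)-\omega_A(x)=p_{xy}+p_{xz}-1>0$. ∎

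**Lemma 4.** *Suppose that $\rho_A\ne\omega_A$ for every $A\in\mathcal D$ with $|A|\ge2$. If $F\in\mathcal K(\mathcal D)$ vanishes on singletons, then $F=0$.*

*Proof.* Otherwise take a minimal $A$ with $F(A)\ne0$. Then $|A|\ge2$, and $L_AF=\pm F(A)\rho_A$ is a multiple of $\omega_A$. Both $\rho_A$ and $\omega_A$ have coordinate sum one, so they are equal, a contradiction. ∎

## Appendix B: Four Alternatives

Let $Q=\{a,b,c,d\}$, and consider the following three weight vectors. Each has utilities $(1,2,3,4)$.

- $E_0$ has singleton weights $(1,2,3,4)$ and no shared aspect.
- $E_2$ has singleton weights $(1,1,2,4)$ and weight $1$ on $bc$.
- $E_3$ has singleton weights $(1,1,2,3)$ and weight $1$ on $bcd$.

**Lemma 5.** *The space $\mathcal K(\mathcal D_Q)$ has dimension $2$ for $E_2$ and $E_3$, and dimension $3$ for $E_0$.*

*Proof.* By (1), the choice probabilities are in the following ratios.

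| Menu | $E_0$ | $E_2$ | $E_3$ |
|---|---|---|---|
| $ab$ | 1:2 | 1:2 | 1:2 |
| $ac$ | 1:3 | 1:3 | 1:3 |
| $ad$ | 1:4 | 1:4 | 1:4 |
| $bc$ | 2:3 | 1:2 | 1:2 |
| $bd$ | 1:2 | 1:2 | 1:3 |
| $cd$ | 3:4 | 3:4 | 2:3 |
| $abc$ | 1:2:3 | 3:4:8 | 3:4:8 |
| $abd$ | 1:2:4 | 1:2:4 | 4:5:15 |
| $acd$ | 1:3:4 | 1:3:4 | 5:12:18 |
| $bcd$ | 2:3:4 | 1:2:3 | 1:2:3 |
| $abcd$ | 1:2:3:4 | 3:4:8:12 | 6:7:14:21 |

Let $\mathcal D^-=\mathcal D_Q\setminus\{Q\}$. Define functions $F_a$ and $F_d$ on $\mathcal D^-$ by the next two tables, with value zero on every menu not listed.

| $F_a$ | $a$ | $ab$ | $ac$ | $ad$ | $abc$ | $abd$ | $acd$ |
|---|---|---|---|---|---|---|---|
| $E_0$ | 1 | −1 | −1/2 | −1/3 | 0 | −1/21 | −1/12 |
| $E_2$ | 1 | −1 | −1/2 | −1/3 | −1/5 | −1/21 | −1/12 |
| $E_3$ | 1 | −1 | −1/2 | −1/3 | −1/5 | −1/6 | −1/7 |

| $F_d$ | $d$ | $ad$ | $bd$ | $cd$ | $abd$ | $acd$ | $bcd$ |
|---|---|---|---|---|---|---|---|
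| $E_2$ | 1 | 4/3 | 2 | 4 | 52/21 | 29/6 | 11/2 |
| $E_3$ | 1 | 4/3 | 3/2 | 3 | 23/12 | 26/7 | 4 |

These functions belong to $\mathcal K(\mathcal D^-)$. On a pair, the condition to check is
$$
(p_{xy}-p_{yx})F(xy)=p_{xy}F(x)-p_{yx}F(y).
$$
On a triple $A$, the condition is $L_AF=k\,\omega_A$, and substitution gives the following multipliers $k$.

| $k$ | $F_a$: $abc$ | $F_a$: $abd$ | $F_a$: $acd$ | $F_d$: $abd$ | $F_d$: $acd$ | $F_d$: $bcd$ |
|---|---|---|---|---|---|---|
| $E_0$ | 5/2 | 16/7 | 7/4 | | | |
| $E_2$ | 23/10 | 16/7 | 7/4 | 1/7 | 1/2 | 1/2 |
| $E_3$ | 13/6 at $abd$, see below | | | | | |

For $E_3$ the multipliers, in the same column order, are $23/10$, $13/6$, $71/42$, $1/12$, $8/21$ and $1/2$. As an instance of the calculation, for $E_2$ we have
$$
\omega_{abc}=\Big(\frac{37}{60},\frac4{15},\frac7{60}\Big),\qquad
L_{abc}F_a=\Big(\frac{851}{600},\frac{46}{75},\frac{161}{600}\Big)=\frac{23}{10}\,\omega_{abc}.
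$$

Let $RF$ denote $L_QF$ with the term $B=Q$ omitted. Then $L_QF=RF-F(Q)\rho_Q$ and $\omega_Q=R\mathbf 1-\rho_Q$. Let $r$ be the integer multiple of $\rho_Q$ shown in the last row of the first table. Every denominator above is a product of the primes $2,3,5,7$, so we may reduce modulo $11$. The results are as follows.

| mod 11 | $r$ | $R\mathbf 1$ | $RF_a$ | $RF_d$ |
|---|---|---|---|---|
| $E_0$ | (1,2,3,4) | (2,1,5,5) | (5,2,0,5) | |
| $E_2$ | (3,4,8,1) | (9,4,9,2) | (1,4,4,5) | (0,7,0,0) |
| $E_3$ | (6,7,3,10) | (4,8,0,1) | (9,5,10,2) | (4,6,0,2) |

The $4\times4$ determinants for $E_2$ and $E_3$ are congruent to $10$ and $7$. For $E_0$, the $3\times3$ minor on the coordinates $a,b,c$ is congruent to $4$. In each case the listed vectors are therefore linearly independent over $\mathbb Q$, and hence over $\mathbb R$.

Consider $E_2$ or $E_3$, and let $F\in\mathcal K(\mathcal D_Q)$. Subtracting a combination of $\mathbf 1$ and $\bar u$, we may assume that $F(b)=F(c)=0$. By Lemmas 3 and 4, $F=F(a)F_a+F(d)F_d$ on $\mathcal D^-$. The equation $L_QF=k\,\omega_Q$ now reads
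$$
F(a)\,RF_a+F(d)\,RF_d-k\,R\mathbf 1+\big(k-F(Q)\big)\rho_Q=0 .
$$
Independence gives $F(a)=F(d)=k=F(Q)=0$. Hence $\mathbf 1$ and $\bar u$ span $\mathcal K(\mathcal D_Q)$, and they are independent.

For $E_0$, Lemma 2 supplies the third solution $\lambda_v$. The utilities of the three known solutions span the same space as $(1)_x$, $(v_x)_x$ and $(v_x^3)_x$. These vectors are independent on any three distinct positive values, because
$$
\det\begin{pmatrix}1&v_1&v_1^3\\1&v_2&v_2^3\\1&v_3&v_3^3\end{pmatrix}=(v_1+v_2+v_3)\prod_{i<j}(v_j-v_i). \tag{4}
$$
We may therefore assume that $F(b)=F(c)=F(d)=0$. The same argument, without $F_d$, gives $F=0$. ∎

## Appendix C: Theorem Proofs

### C.1 Proof of Theorem 1

Part 1 is Lemma 1.

The first claim of part 2 is Lemma 4. It implies that $w$ is a solution with zero utilities if and only if $\bar w$ vanishes on $\mathcal D$. By (2) and its inverse, this holds if and only if $\hat w$ vanishes on $\mathcal D$. Since $\hat\pi_A$ is the indicator of $A$, we have $w=\sum_A\hat w(A)\pi_A$. The second claim follows.

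For part 3, fix $\tau\in\mathbb R^X$ and $A\in\mathcal D$. We claim that some $F_A\in\mathcal K(\mathcal D_A)$ agrees with $\tau$ on the singletons of $A$.

This is clear if $|A|=1$. If $|A|=2$, the two utilities differ by Lemma 3, so a combination of $\mathbf 1$ and $\bar u$ will do.

If $|A|=3$, then $\mathbf 1$, $\bar u$ and $\bar\kappa_A$ all belong to $\mathcal K(\mathcal D_A)$. They are independent. Indeed, on the proper subsets of $A$ the corresponding weights are zero, nonnegative and nonzero, and of both signs, respectively. The last of these uses the fact that all binary probabilities lie in $(0,1)$. By Lemma 4, restriction to singletons is an injection from $\mathcal K(\mathcal D_A)$ into $\mathbb R^3$, and so it is onto. This proves the claim.

By Lemma 4 again, $F_A$ restricts to $F_B$ whenever $B\subseteq A$. Hence $F(A)=F_A(A)$ defines an element of $\mathcal K(\mathcal D)$. Any extension of $F$ to all menus is the coverage of a solution with utilities $\tau$. ∎

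### C.2 Proof of Theorem 2

*Part 2.* Suppose that $n=3$. For small $\varepsilon>0$, the weights $u+\varepsilon\kappa_X$ are positive. They generate $\rho_u$ by Lemmas 1 and 2. They are not proportional to $u$, since $\kappa_X$ takes both signs. If instead $\mathcal S$ consists of the singletons, the same argument applies to $v+\varepsilon\lambda_v$.

*Part 1.* Fix $S\in\mathcal S$ with $|S|\ge2$, and let $\mathcal S_0$ consist of $S$ and the singletons. We define a family of four-element menus, which we call *good*.

- If $|X\setminus S|\ge2$, a four-element menu is good when it has exactly two elements in $S$.
- If $|X\setminus S|=1$, it is good when it has exactly three elements in $S$. Such menus exist because $n\ge4$.

In both cases the good menus cover $X$, and any two of them are joined by a chain of good menus in which neighbors share three alternatives.

Let $u$ have structure $\mathcal S_0$, and let $Q$ be good. Then $u_Q$ consists of the four singleton weights of $Q$ and the weight $u(S)$ on $S\cap Q$. Up to relabeling, this is the structure of $E_2$ or of $E_3$. By Lemmas 3 and 5, we can choose $u$ so that $\rho_u$ is nondegenerate and, for every good $Q$, the space $\mathcal K(\mathcal D_Q)$ is spanned by $\mathbf 1$ and $\bar u$.

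Let $F\in\mathcal K(\mathcal D_X)$. On each good $Q$ we have $F=\alpha_Q\bar u+\beta_Q$. The utilities are distinct by Lemma 3, so good menus that share three alternatives have the same coefficients. There are therefore constants $\alpha,\beta$ such that $F-\alpha\bar u-\beta$ vanishes on all singletons. By Lemma 4 it vanishes everywhere.

Thus $\dim\mathcal K(\mathcal D_X)=2$ at this $u$. By Lemma 3, the dimension is at most $2$ for generic weights with structure $\mathcal S$. For such weights $u$, the independent solutions $u$ and $e$ span all solutions. An admissible $u'$ with $\rho_{u'}=\rho_u$ then has the form $\alpha u+\beta e$. Evaluating at $X$ gives $\beta=0$, and admissibility gives $\alpha>0$. ∎

### C.3 Proof of Theorem 3

The stated range of $\theta$ is exactly the range in which $v+\theta\lambda_v$ is nonnegative. For $\theta>0$, any two alternatives $x,y$ are separated by an aspect $xz$ of positive weight, so the weights are admissible. The first claim now follows from Lemmas 1 and 2.

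For the second, take $v$ generic. Then the rule is nondegenerate and, by Lemmas 3 and 5, $\dim\mathcal K(\mathcal D_Q)\le3$ for every four-element $Q$. The values $v_x$ are distinct. By (4), the utilities of $e$, $v$ and $\lambda_v$ are independent on every triple.

Let $w$ be a solution on $\mathcal D_X$. Subtract a combination of these three solutions so that $t_w$ vanishes on a fixed triple $A$. For $x\notin A$, the three solutions span $\mathcal K(\mathcal D_{A\cup\{x\}})$, and so $t_w(x)=0$ as well. By Lemma 4, $w=0$.

Every admissible representation therefore has the form $\alpha v+\gamma\lambda_v$. Nonnegativity on pairs gives $\gamma\ge0$. Nonnegativity on singletons gives $\alpha\ge\gamma\max_xv_x(V-v_x)$. Since the weights are nonzero, $\alpha>0$, and dividing by $\alpha$ completes the proof. ∎

### C.4 Proof of Theorem 4

For each four-element $Q$, the linear map $u\mapsto u_Q$ is onto. By Lemmas 3 and 5, generic $u$ with full support therefore give a nondegenerate rule for which every $\mathcal K(\mathcal D_Q)$ is spanned by $\mathbf 1$ and $\bar u$. Fix such a $u$.

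Restriction to singletons maps $\mathcal K(\mathcal D)$ into $T(\mathcal D)$, and it is injective by Lemma 4. Conversely, let $\tau\in T(\mathcal D)$ and $A\in\mathcal D$. If $|A|\le3$, the proof of Theorem 1 gives an element $F_A\in\mathcal K(\mathcal D_A)$ with utilities $\tau$. If $|A|\ge4$, then $\tau$ is affine in $t_u$ on each four-element subset of $A$. The utilities are distinct, so $\tau=\alpha t_u+\beta$ on all of $A$, and we take $F_A=\alpha\bar u+\beta$. As before, Lemma 4 shows that these functions fit together into an element of $\mathcal K(\mathcal D)$. This proves part 1.

The coverage of a solution is unrestricted on menus outside $\mathcal D$. So the signed solutions form a space of dimension
$$
\dim T(\mathcal D)+\#\{\text{menus not in }\mathcal D\}.
$$
This space contains $e$, so the condition $w(X)=0$ lowers the dimension by one. Since $u$ has full support, all nearby solutions with $w(X)=0$ are admissible. Passing to rays lowers the dimension by one more. This proves part 2.

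For part 3, suppose first that $\dim T(\mathcal D)>2$. Choose a solution $w$ whose utilities are not affine in $t_u$. For small $\varepsilon\neq0$, the weights $u+\varepsilon(w-w(X)e)$ are admissible and generate the same data, and their utilities are not affine in $t_u$.

If instead $\dim T(\mathcal D)=2$, every representation $u'$ has utilities $\alpha t_u+\beta$. In this case $\mathcal D$ contains a four-element menu, and hence a pair $xy$. The sign of $p_{xy}-p_{yx}$ is the sign of the utility difference under both $u$ and $u'$. Hence $\alpha>0$. ∎

### C.5 Proof of Corollary 1

For part 1, Theorem 1 gives a linear map from utility vectors $\tau$ to solutions $w_\tau$ with those utilities. Since $X\notin\mathcal D$, we may subtract $w_\tau(X)\pi_X$ and so assume that $w_\tau(X)=0$. For small $\tau$, the weights $u+w_\tau$ are admissible, generate the same data, and have utilities $t_u+\tau$.

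For part 2, every four-element menu is observed, so $\dim T(\mathcal D)=2$. Every representation then satisfies $\bar u'=\alpha\bar u+\beta$ on $\mathcal D$, with $\alpha>0$. By (2), $\hat u'=\alpha\hat u+\beta$ on $\mathcal D$.

For part 3, each four-element menu imposes two linear equations on $\tau$. If $\mathcal D$ contains $q$ such menus, then $\dim T(\mathcal D)\ge n-2q$, so $\dim T(\mathcal D)=2$ requires $q\ge(n-2)/2$. To attain the bound, number the alternatives and take the domain generated by $\{1,2,3,4\}$, $\{3,4,5,6\}$, and so on, ending with $\{n-3,n-2,n-1,n\}$. Consecutive menus share at least two alternatives, whose utilities are distinct. The affine functions on these menus therefore coincide, and $\dim T(\mathcal D)=2$. ∎
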